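\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}

\title[A short proof of uniqueness for a mixed equation]{A short proof of uniqueness of positive solutions for the mixed Laplacian and fractional Laplacian in $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Su, Zhang and Zhang on the equation
\[
-Q''+(-\Delta)^sQ+Q=Q^{p+1}\quad\text{in }\R .
\]
For all $0<s<1$ and $p>0$ there is, up to translation, exactly one positive finite-energy solution of Morse index one, and it is nondegenerate. For $s\ge1/2$ there is no other positive solution.

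The first theorem follows from a four-point sign test and a continuation in the coefficient of the fractional term, with the a priori bound supplied by the Morse index. For the second we attach a random variable to each solution and compute covariances. The estimate of the Green kernel that is needed reduces to the convexity of an explicit sum of powers. The same covariances also give uniqueness among all positive solutions for $s<1/2$ when $p$ is large.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the uniqueness and nondegeneracy theorems of Su, Zhang and Zhang \cite{SZZ} for the mixed local/nonlocal Schr\"odinger equation
\begin{equation}\label{eq:main}
-Q''+\kappa(-\Delta)^sQ+Q=Q^{p+1}\quad\text{in }\R,\qquad Q\in H^1(\R),\quad Q>0 .
\end{equation}
Throughout, $0<s<1$ and $p>0$ are fixed, $(-\Delta)^s$ is the Fourier multiplier $|\xi|^{2s}$, and $\kappa\ge0$ is a coupling constant. The model case is $\kappa=1$.

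The equation comes from standing waves $\psi=e^{i\omega t}Q_\omega(x)$ of
$i\psi_t=-\psi_{xx}+(-\Delta)^s\psi-|\psi|^p\psi$. Their profiles solve
\begin{equation}\label{eq:omega}
-Q_\omega''+(-\Delta)^sQ_\omega+\omega Q_\omega=Q_\omega^{p+1},
\end{equation}
and the substitution $Q_\omega(x)=\omega^{1/p}Q(\sqrt\omega\,x)$ turns this into \eqref{eq:main} with $\kappa=\omega^{s-1}$. Information on the linearized operator at the profile is a basic input in stability theory \cite{W,GSS}.

For the Laplacian alone, uniqueness of positive solutions is classical \cite{K}. For the fractional Laplacian alone, Amick and Toland \cite{AT} treated the Benjamin--Ono equation. Frank and Lenzmann \cite{FL} and Frank, Lenzmann and Silvestre \cite{FLS} then proved that ground states are unique and nondegenerate. In one dimension, uniqueness among all positive solutions of the fractional equation was obtained by Fall and Weth \cite{FW} for $p=1$, and by Jiang, Zeng and Zhou \cite{JZZ} for a range of powers contained in $p\le 2s/(1-s)$. Qualitative properties of the mixed equation are studied in \cite{DSVZ}. Before \cite{SZZ}, uniqueness of its least-energy solutions was known for $s$ near $0$ or $1$; see the introduction of that paper. We know of no proof of the theorems below other than the one in \cite{SZZ}.

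\medskip

We first fix the functional setting. All functions are real-valued. Put
\[
A_\kappa=-\partial_x^2+\kappa(-\Delta)^s+1,\qquad
[u,v]_s=\int_\R(-\Delta)^{s/2}u\,(-\Delta)^{s/2}v\,dx,\qquad [u]_s^2=[u,u]_s .
\]
Since $|\xi|^{2s}\le1+\xi^2$, the operator $A_\kappa$ is an isomorphism from $H^{k+2}$ onto $H^k$, and it depends continuously on $\kappa\ge0$ in norm. Let $\M_\kappa$ be the set of solutions of \eqref{eq:main} with $Q(0)=\max Q$. Every solution has a translate in $\M_\kappa$. For $Q\in\M_\kappa$, the linearized operator and its bilinear form are
\[
L_Q=A_\kappa-W,\quad W=(p+1)Q^p,\qquad
B(u,v)=\kappa[u,v]_s+\int_\R\bigl(u'v'+(1-W)uv\bigr)\,dx .
\]
The operator $L_Q$ is self-adjoint in $L^2$ with domain $H^2$. Its essential spectrum is $[1,\infty)$, because $W$ vanishes at infinity. Its Morse index is the number of negative eigenvalues, which is also the largest dimension of a subspace of $H^1$ on which $B$ is negative definite. We set
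\[
\G_\kappa=\{Q\in\M_\kappa:\ L_Q\text{ has Morse index one}\}.
\]

\begin{theorem}[\cite{SZZ}]\label{thm:A}
Let $0<s<1$, $p>0$ and $\kappa>0$. Then $\G_\kappa$ has exactly one element $Q$, and $\ker L_Q=\operatorname{span}\{Q'\}$.
\end{theorem}

\begin{theorem}[\cite{SZZ}]\label{thm:B}
Let $1/2\le s<1$, $p>0$ and $0<\kappa\le1$. Then $\M_\kappa=\G_\kappa$ has exactly one element $Q$, and
\[
\frac{p+2}{2}<Q(0)^p<p+1 .
\]
\end{theorem}

For $\kappa=1$ these statements contain the two main theorems of \cite{SZZ}. The scaling above preserves the Morse index and the dimension of the kernel, and $\omega\ge1$ corresponds to $\kappa\le1$. So they also give the version for general frequencies.

\begin{theorem}[\cite{SZZ}]\label{thm:C}
For all $0<s<1$, $p>0$ and $\omega>0$, equation \eqref{eq:omega} has exactly one positive $H^1$ solution of Morse index one, up to translation, and the kernel of its linearization is spanned by $Q_\omega'$. If $s\ge1/2$ and $\omega\ge1$, it has no other positive $H^1$ solution.
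\end{theorem}

We keep the overall plan of \cite{SZZ}. The count of nodal domains in the half-plane and the strategy of continuation go back to \cite{FL}. From \cite{SZZ} we take the following ideas: playing the monotonicity of a quotient $h/Q'$ against a dilation identity; the exponential representation of the Green kernel and the bound on its value at the origin; reducing the peak bound to a doubling inequality; and comparing two solutions by Cauchy--Schwarz and concavity. No result of \cite{SZZ} is assumed. Apart from textbook material, we quote only the basic properties of the extension of \cite{CS}. The simplification comes from four changes.

\begin{enumerate}
\item \emph{Reflection replaces the local and asymptotic analysis of kernel elements.} We prove that $h/Q'$ is monotone by comparing signs at four points, on both sides of the origin. This needs no boundary point lemma, no unique continuation from the boundary and no asymptotics at infinity. The same test disposes of the odd sector.

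\item \emph{We continue in $\kappa$ rather than in $s$.} The Morse index bounds the width of a solution, and positivity of the Green kernel then bounds its mass and its height. No differential inequality along the branch is needed, and existence comes out of the argument.

\item \emph{One covariance identity replaces the half-plane Hamiltonians.} It follows at once from the oddness of the derivative of the Green kernel. The extension plays no part in the comparison of two solutions or in the peak bounds.

\item \emph{The doubling inequality follows from termwise convexity.} In the right variable, the function whose sign must be controlled is convex. A second derivative test then replaces the crossing lemmas and the polynomial appendix of \cite{SZZ}.
\end{enumerate}

Uniqueness among all positive solutions for $s<1/2$ is left open in \cite{SZZ}. Remark~\ref{rem:large} proves it for large $p$; we do not settle it in general.

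Section~\ref{sec:green} treats the Green kernel, the shape of solutions and the covariance identity. Section~\ref{sec:osc} contains the sign test. Theorem~\ref{thm:A} is proved in Section~\ref{sec:A} and Theorem~\ref{thm:B} in Section~\ref{sec:B}.

\section{The Green kernel and a lower bound for the peak}\label{sec:green}

\subsection{The kernel as an average of exponentials}

The convolution kernel of $A_\kappa^{-1}$ is
\begin{equation}\label{eq:G}
G(x)=G_\kappa(x)=\frac1\pi\operatorname{Re}\int_0^\infty\frac{e^{i|x|\xi}}{1+\xi^2+\kappa\xi^{2s}}\,d\xi .
\end{equation}
For fixed $x$ it is continuous in $\kappa\ge0$, and $G_0(x)=\frac12e^{-|x|}$. For $\kappa>0$ and $\lambda>0$ let
\begin{equation}\label{eq:mu}
D(\lambda)=\bigl|1-\lambda^2+\kappa\lambda^{2s}e^{i\pi s}\bigr|^2,\qquad
\mu(\lambda)=\frac{2\kappa\sin\pi s}{\pi}\,\frac{\lambda^{2s-1}}{D(\lambda)},
\end{equation}
and write $\E X=\int_0^\infty X(\lambda)\mu(\lambda)\,d\lambda$.

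\begin{lemma}\label{lem:G}
For $\kappa>0$, the function $\mu$ is a probability density, and
\begin{equation}\label{eq:mix}
G(x)=\tfrac12\E\bigl[\lambda e^{-\lambda|x|}\bigr],\qquad \E\lambda^2=1 .
\end{equation}
Consequently, for every $\kappa\ge0$, the kernel $G$ is even, positive and strictly decreasing on $(0,\infty)$, with $\int_\R G=1$, $G\le\frac12$ and $|G'|\le\frac12$. Moreover,
\begin{equation}\label{eq:m1}
\E\lambda=2G(0)>1/\sqrt2\qquad\text{if }0<\kappa\le1 .
\end{equation}
\end{lemma}

\begin{proof}
For $0<\arg\xi\le\pi/2$, the denominator in \eqref{eq:G} has positive imaginary part, and the integrand is $O(|\xi|^{-2})$ at infinity. By Cauchy's theorem we may integrate along $\xi=i\lambda$ instead. Taking real parts gives the formula for $G$ in \eqref{eq:mix}. The function $\mu$ is integrable, so the Fourier transform of this formula reads
\[
\E\Bigl[\frac{\lambda^2}{\lambda^2+\xi^2}\Bigr]=\frac1{1+\xi^2+\kappa|\xi|^{2s}} .
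\]
Setting $\xi=0$ gives $\E1=1$. Multiplying by $\xi^2$ and letting $\xi\to\infty$ gives $\E\lambda^2=1$. The listed properties of $G$ follow.

Since $G(0)$ decreases with $\kappa$, it suffices to prove \eqref{eq:m1} for $\kappa=1$. For $\xi\ne1$ and $0\le s\le1$,
\[
\partial_s^2\,\frac1{1+\xi^2+\xi^{2s}}=\frac{4\xi^{2s}(\log\xi)^2(\xi^{2s}-1-\xi^2)}{(1+\xi^2+\xi^{2s})^3}<0 .
\]
Thus $2G(0)$ is strictly concave in $s\in[0,1]$. At both endpoints it equals $1/\sqrt2$.
\end{proof}

\subsection{The shape of positive solutions}

The next lemma is proved by moving planes in the integral form of \cite{CLO}. We include the argument because we need it for every $\kappa$.

\begin{lemma}\label{lem:shape}
Let $\kappa\ge0$ and $Q\in\M_\kappa$. Then $Q\in H^3$ is even, $Q'<0$ on $(0,\infty)$, $Q(0)\ge1$, and
\begin{equation}\label{eq:LQ}
L_QQ'=0,\qquad L_QQ=-pQ^{p+1}.
\end{equation}
In particular, the Morse index of $L_Q$ is at least one.
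\end{lemma}

\begin{proof}
Since $f=Q^{p+1}\in H^1$, we have $Q=G*f\in H^3$, and \eqref{eq:LQ} follows from the equation. Also $Q(0)\le Q(0)^{p+1}\int G$, so $Q(0)\ge1$.

For $t\in\R$ and $x>t$, put $w_t(x)=Q(2t-x)-Q(x)$. Then
\begin{equation}\label{eq:mp}
w_t(x)=\int_t^\infty\bigl[G(x-y)-G(x+y-2t)\bigr]\bigl(f(2t-y)-f(y)\bigr)\,dy,
\end{equation}
and the bracket lies strictly between $0$ and $G(x-y)$. Let $N_t=\{x>t:w_t(x)<0\}$. On $N_t$ we have $f(y)-f(2t-y)\le W(y)|w_t(y)|$. Choose $R$ with $W\le\frac12$ outside $[-R,R]$. By \eqref{eq:mp}, the supremum $m_t$ of the negative part of $w_t$ satisfies
\[
m_t\le\tfrac12\bigl(1+\|W\|_\infty\,|N_t\cap[-R,R]|\bigr)\,m_t .
\]
Hence $N_t$ is empty whenever $\|W\|_\infty|N_t\cap[-R,R]|<1$, and in particular for $t\ge R$.

Let $t_0$ be the infimum of those $t$ for which $N_\tau$ is empty for all $\tau\ge t$. Then $Q$ is nonincreasing on $(t_0,\infty)$, so $t_0>-\infty$, and $w_{t_0}\ge0$. If $w_{t_0}\not\equiv0$, then $w_{t_0}>0$ by \eqref{eq:mp}. In that case $|N_t\cap[-R,R]|\to0$ as $t\uparrow t_0$, which contradicts the definition of $t_0$. So $Q$ is symmetric about $t_0$. For $x>t_0$,
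\[
Q'(x)=\int_{t_0}^\infty\bigl[G(x-y)-G(x+y-2t_0)\bigr]f'(y)\,dy<0 .
\]
Thus $t_0$ is the only maximum point of $Q$, and $t_0=0$.
\end{proof}

\begin{lemma}\label{lem:mass}
Let $\kappa\ge0$ and $Q\in\M_\kappa$. If $Q(R)^p\le\theta<1$ for some $R>0$, then
\[
2Q(0)\le\int_\R Q^{p+1}=\int_\R Q\le\frac1{(1-\theta)\,G(2R)} .
\]
In particular, every $Q\in\M_\kappa$ is integrable.
\end{lemma}

\begin{proof}
Let $f_0=Q^{p+1}\mathbf 1_{[-R,R]}$. Then $1>Q(R)\ge G(2R)\int f_0$, and $Q\le G*f_0+\theta\,G*Q$. Since $Q$ is bounded, iterating the second inequality gives $Q\le\sum_{n\ge0}\theta^nG^{*(n+1)}*f_0$. Hence $\int Q\le(1-\theta)^{-1}\int f_0$, which proves the upper bound. The rest follows from $Q=G*Q^{p+1}$, $\int G=1$ and $G\le\frac12$.
\end{proof}

\subsection{A covariance identity and the lower bound}

Let $\kappa>0$. To each $u\in\M_\kappa$ we attach the function
\begin{equation}\label{eq:X}
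X_u(\lambda)=\lambda\int_0^\infty e^{-\lambda x}u(x)^{p+1}\,dx
=\int_0^\infty(1-e^{-\lambda y})\,\bigl(-u^{p+1}\bigr)'(y)\,dy .
\end{equation}
It is bounded and strictly increasing. We regard it as a random variable on $((0,\infty),\mu\,d\lambda)$.

\begin{proposition}\label{prop:cov}
Let $\kappa>0$ and $u,v\in\M_\kappa$, and put $a=u(0)$. Then
\begin{equation}\label{eq:cov}
\E X_u=a,\qquad \E[X_uX_v]=-\int_0^\infty\bigl(u^{p+1}v'+v^{p+1}u'\bigr)\,dx .
\end{equation}
In particular, $\E X_u^2=\frac2{p+2}a^{p+2}$ and $a^p>\frac{p+2}2$.
\end{proposition}

\begin{proof}
By \eqref{eq:mix}, $a=2\int_0^\infty Gu^{p+1}=\E X_u$. Next,
\[
v'(x)=\int_0^\infty\bigl[G'(x-y)+G'(x+y)\bigr]v(y)^{p+1}\,dy,
\]
and likewise for $u$. Insert these formulas in the right side of \eqref{eq:cov}. The double integrals converge absolutely, because $G'$ is bounded and $u^{p+1},v^{p+1}\in L^1$. The two terms containing $G'(x-y)$ cancel, because $G'$ is odd. What remains is
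\[
-2\int_0^\infty\!\!\int_0^\infty G'(x+y)\,u(x)^{p+1}v(y)^{p+1}\,dx\,dy,
\]
and this equals $\E[X_uX_v]$ since $-2G'(x+y)=\E[\lambda^2e^{-\lambda x}e^{-\lambda y}]$. Taking $v=u$ gives the second moment. The lower bound on $a^p$ says that $X_u$ has positive variance, which holds because $X_u$ is not constant.
\end{proof}

\section{An oscillation estimate}\label{sec:osc}

This is the only section that uses the extension of Caffarelli and Silvestre. Let $\mathbb H=\{(x,y):y\ge0\}$. For $z\in H^1(\R)$, let $\mathcal Pz(\cdot,y)$ be the convolution of $z$ with the probability density proportional to $y^{2s}(x^2+y^2)^{-(1+2s)/2}$. Let $\mathcal X$ be the space of continuous functions $Z$ on $\mathbb H$ that vanish at infinity, are locally Lipschitz in $\{y>0\}$, have trace $z=Z(\cdot,0)$ in $H^1(\R)$, and have finite energy
\[
\mathcal E(Z)=2^{2s-1}\frac{\Gamma(s)}{\Gamma(1-s)}\iint_{\mathbb H}y^{1-2s}|\nabla Z|^2\,dx\,dy .
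\]
We use the following standard facts; see \cite{CS} and \cite[Section 3]{FL}. The function $\mathcal Pz$ belongs to $\mathcal X$, has trace $z$ and is real analytic in $\{y>0\}$. Moreover, the Dirichlet principle holds:
\begin{equation}\label{eq:dir}
\mathcal E(Z)\ge[z]_s^2\quad\text{for all }Z\in\mathcal X,\qquad\text{with equality if and only if }Z=\mathcal Pz .
\end{equation}
(Replacing $Z$ by $\operatorname{sgn}(Z)(|Z|-\varepsilon)_+$ and mollifying shows that $\mathcal X$ lies in the energy space of those papers.)

The next proposition is the Courant argument of \cite{FL}, adapted to the mixed operator as in \cite{SZZ}. We need only this weak form of it.

\begin{proposition}\label{prop:osc}
Let $\kappa>0$, $Q\in\G_\kappa$ and $u\in\ker L_Q$. Then $u$ does not take nonzero values of alternating sign at four points $x_1<x_2<x_3<x_4$.
\end{proposition}

\begin{proof}
Let $U=\mathcal Pu$, and consider on $\mathcal X$ the quadratic form
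\[
I(Z)=\kappa\,\mathcal E(Z)+\int_\R\bigl(z'^2+(1-W)z^2\bigr)\,dx
=B(z,z)+\kappa\bigl(\mathcal E(Z)-[z]_s^2\bigr).
\]
By \eqref{eq:dir}, the form $\mathcal E(Z)-[z]_s^2$ is nonnegative and vanishes at $U$. By Cauchy--Schwarz, the bilinear form of $I$ therefore satisfies
\begin{equation}\label{eq:IU}
I(U,Z)=B(u,z)=0\qquad\text{for all }Z\in\mathcal X .
\end{equation}

Suppose that four such points exist. By the Jordan curve theorem, a path in $\mathbb H$ from $(x_1,0)$ to $(x_3,0)$ meets every path in $\mathbb H$ from $(x_2,0)$ to $(x_4,0)$. So the relatively open sets $\{U>0\}$ and $\{U<0\}$ cannot both be connected. Hence $\{U\ne0\}$ has at least three components $\Omega_1,\Omega_2,\Omega_3$.

Put $U_j=U\mathbf 1_{\Omega_j}$. Any segment that leaves $\Omega_j$ contains a zero of $U$. So $U_j$ is continuous and inherits the local Lipschitz bounds of $U$, both in $\{y>0\}$ and along $\{y=0\}$, where $u\in H^2\subset C^1$. Its derivatives agree with those of $U$ in $\Omega_j$ and vanish almost everywhere else. Therefore $U_j\in\mathcal X$, $I(U_1,U_2)=0$, and $I(U_j)=I(U,U_j)=0$ by \eqref{eq:IU}.

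Let $Z=c_1U_1+c_2U_2$ with $(c_1,c_2)\ne(0,0)$. This function is nonzero and vanishes on $\Omega_3$, so it is not analytic in $\{y>0\}$. Thus $Z\ne\mathcal Pz$, and \eqref{eq:dir} gives $B(z,z)<I(Z)=0$. So $B$ is negative definite on a two-dimensional space, contrary to $Q\in\G_\kappa$.
\end{proof}

\section{Positive solutions of Morse index one}\label{sec:A}

\subsection{Nondegeneracy}

\begin{proposition}\label{prop:nondeg}
If $\kappa\ge0$ and $Q\in\G_\kappa$, then $\ker L_Q=\operatorname{span}\{Q'\}$.
\end{proposition}

\begin{proof}
If $\kappa=0$, the Wronskian of two kernel elements is constant and vanishes at infinity, so the kernel is one-dimensional. Assume $\kappa>0$. Put $\phi=-Q'$, an odd kernel element that is positive on $(0,\infty)$. Since $W$ is even, we may treat even and odd kernel elements separately.

\smallskip
\emph{The even sector.} Suppose that $h\in\ker L_Q$ is even and nonzero. By \eqref{eq:LQ},
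\begin{equation}\label{eq:orth}
\int_\R Q^{p+1}h=0 .
\end{equation}
Hence the $C^1$ function $w=h/\phi$ takes both signs on $(0,\infty)$.

\smallskip
\emph{Step 1: $w$ is monotone.} If not, then after replacing $h$ by $-h$ if necessary, there are $0<x_1<x_2<x_3$ with $w(x_2)>\max\{w(x_1),w(x_3)\}$. We may assume that $x_2$ maximizes $w$ on $[x_1,x_3]$. Take $c$ slightly smaller than $w(x_2)$, and let $u=h-c\phi\in\ker L_Q$. For $x>0$,
\[
u(x)=\phi(x)\bigl(w(x)-c\bigr),\qquad u(-x)=\phi(x)\bigl(w(x)+c\bigr).
\]
So $u$ has signs $-,+,-$ at $x_1,x_2,x_3$. If $w(x_2)>0$, we may take $c>0$, and then $u(-x_2)>0$. If $w(x_2)\le0$, choose $x_0>0$ with $w(x_0)>0$. Then $x_0\notin[x_1,x_3]$ and $u(x_0)>0$. In both cases $u$ alternates at four points, contrary to Proposition~\ref{prop:osc}.

\smallskip
\emph{Step 2: two signs.} Choose the sign of $h$ so that $w$ is nonincreasing, and let $r>0$ be a zero of $w$. Then $h\ge0$ for $|x|<r$ and $h\le0$ for $|x|>r$. By \eqref{eq:orth} and the strict monotonicity of $Q$,
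\begin{equation}\label{eq:sign1}
Q(r)^p\int_\R Qh=\int_\R\bigl(Q(r)^p-Q^p\bigr)Qh<0 .
\end{equation}
On the other hand, $\int_0^\infty(\phi h)'=0$, so
\begin{equation}\label{eq:sign2}
\int_\R Q'h'=\int_0^\infty(\phi'h-\phi h')=-\int_0^\infty\phi^2w'\ge0 .
\end{equation}

\smallskip
\emph{Step 3: dilation.} The function $Q_t(x)=Q(tx)$ solves
$-t^{-2}Q_t''+\kappa t^{-2s}(-\Delta)^sQ_t+Q_t=Q_t^{p+1}$.
Test this equation with $h$, subtract $B(Q_t,h)=0$, and use \eqref{eq:orth}:
\[
(t^{-2}-1)\int_\R Q_t'h'+\kappa(t^{-2s}-1)[Q_t,h]_s
=\int_\R\bigl(Q_t^{p+1}-Q^{p+1}-W(Q_t-Q)\bigr)h .
\]
The right side is at most $(p+1)\|h\|_\infty\|Q_t^p-Q^p\|_\infty\|Q_t-Q\|_1$ in absolute value. Since $Q_t-Q$ has one sign, $\|Q_t-Q\|_1=|1-t^{-1}|\,\|Q\|_1$. So the right side is $o(t-1)$. Dividing by $t-1$ and letting $t\to1$, we get
\[
\int_\R Q'h'+s\kappa[Q,h]_s=0 .
\]
Testing \eqref{eq:main} with $h$ gives $\int Q'h'+\kappa[Q,h]_s+\int Qh=0$. Therefore
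\[
(1-s)\int_\R Q'h'=s\int_\R Qh,
\]
which contradicts \eqref{eq:sign1} and \eqref{eq:sign2}.

\smallskip
\emph{The odd sector.} Let $g\in\ker L_Q$ be odd. If $g/\phi$ is not constant on $(0,\infty)$, some $g-c\phi$ has opposite signs at two points $0<x_1<x_2$. Being odd, it alternates at $-x_2,-x_1,x_1,x_2$, contrary to Proposition~\ref{prop:osc}.
\end{proof}

\subsection{Uniqueness}

Fix $K>0$ and let
\[
\Sigma=\{(\kappa,Q):0\le\kappa\le K,\ Q\in\G_\kappa\}\subset[0,K]\times H^1_{\rm even}(\R).
\]
Let $\ell_1\le\ell_2\le\cdots$ be the min-max values of $L_Q$. They are continuous in $(\kappa,Q)$, because $A_{\kappa'}\le(1+|\kappa-\kappa'|)A_\kappa$ as forms and $Q\mapsto W$ is continuous from $H^1$ to $L^\infty$. For $Q\in\M_\kappa$, Lemma~\ref{lem:shape} shows that $\ell_1<0$ and that $0$ is an eigenvalue. Together with Proposition~\ref{prop:nondeg}, this gives
\begin{equation}\label{eq:openclosed}
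Q\in\G_\kappa\iff\ell_2\ge0\iff\ell_3>0 .
\end{equation}
So having index one is both a closed and an open condition on solutions.

\begin{lemma}[Local branch]\label{lem:branch}
Near each of its points, $\Sigma$ is the graph of a continuous map $\kappa\mapsto Q_\kappa$ defined on a relatively open subset of $[0,K]$.
\end{lemma}

\begin{proof}
The map $\Phi(\kappa,u)=u-A_\kappa^{-1}(u_+^{p+1})$ is of class $C^1$ from $[0,K]\times H^1_{\rm even}$ to $H^1_{\rm even}$. At a point of $\Sigma$, its derivative in $u$ is $\mathrm{Id}-A_\kappa^{-1}W$. This is a compact perturbation of the identity, since $W$ vanishes at infinity. It is injective on even functions by Proposition~\ref{prop:nondeg}, hence invertible. By the implicit function theorem, the nearby zeros of $\Phi$ form a continuous graph over $\kappa$.

Each of these zeros is nonzero and satisfies $u=G*u_+^{p+1}$, so it is a positive solution. By Lemma~\ref{lem:shape} it has a single maximum point, which is $0$ because $u$ is even. Finally, $\ell_3>0$ near the given point, so these solutions belong to $\Sigma$ by \eqref{eq:openclosed}.
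\end{proof}

\begin{lemma}[A priori bounds]\label{lem:compact}
The set $\Sigma$ is compact.
\end{lemma}

\begin{proof}
Fix $\theta$ with $\frac1{p+1}<\theta<1$ and a two-dimensional space $V\subset C_c^\infty(-1,1)$. Let $(\kappa,Q)\in\Sigma$. If $Q(R)^p>\theta$, then for $\chi\in V$ the function $\chi_R=\chi(\cdot/R)$ satisfies
\[
R^{-1}B(\chi_R,\chi_R)\le R^{-2}\|\chi'\|_2^2+KR^{-2s}[\chi]_s^2-\bigl((p+1)\theta-1\bigr)\|\chi\|_2^2 .
\]
Fix $R$, independent of $(\kappa,Q)$, so large that the right side is negative definite on $V$. Since the Morse index is one, we must have $Q(R)^p\le\theta$.

The function $\kappa\mapsto G_\kappa(2R)$ is continuous and positive on $[0,K]$. So Lemma~\ref{lem:mass} bounds $Q(0)$ and $\|Q\|_1$ uniformly on $\Sigma$. Since $2|x|Q(x)\le\|Q\|_1$, we obtain $Q(x)\le C/(1+|x|)$ on $\Sigma$.

Now take a sequence $(\kappa_n,Q_n)$ in $\Sigma$. By Helly's selection theorem we may assume that $\kappa_n\to\kappa$ and $Q_n\to Q$ pointwise. By dominated convergence, $Q_n^{p+1}\to Q^{p+1}$ in $L^2$. Hence $Q_n=A_{\kappa_n}^{-1}(Q_n^{p+1})$ converges to $Q$ in $H^2$. The limit satisfies $Q=G*Q^{p+1}$ and $\max Q=Q(0)\ge1$, so $Q\in\M_\kappa$. It has $\ell_2\ge0$, so $Q\in\G_\kappa$.
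\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemmas~\ref{lem:branch} and~\ref{lem:compact}, the number of elements of $\G_\kappa$ is finite and locally constant, hence constant on $[0,K]$. We count them at $\kappa=0$. There the first integral $Q'^2=Q^2-\frac2{p+2}Q^{p+2}$ and the condition $Q'(0)=0$ determine $Q(0)$. So $\M_0$ consists of the single function
\[
Q(x)=\Bigl(\frac{p+2}2\operatorname{sech}^2\frac{px}2\Bigr)^{1/p}.
\]
Its derivative has exactly one zero, so its Morse index is one by Sturm's theorem. Since $K$ is arbitrary, $\G_\kappa$ has exactly one element for every $\kappa>0$. The kernel is given by Proposition~\ref{prop:nondeg}.
\end{proof}

\section{All positive solutions}\label{sec:B}

We prove a doubling inequality for the Green kernel, deduce that $Q(0)^p<p+1$, and show that at most one solution obeys this bound.

\subsection{A doubling inequality for the Green kernel}

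For $y>0$ put
\[
F(y)=\int_{-y}^yG\,dx=\E\bigl[1-e^{-\lambda y}\bigr]\in(0,1).
\]

\begin{lemma}\label{lem:doubling}
Let $1/2\le s<1$ and $0<\kappa\le1$. Then $\rho(y)=y(1-F(y))/F(y)$ is strictly decreasing on $(0,\infty)$. In particular,
\begin{equation}\label{eq:doubling}
F(2y)>\frac{2F(y)}{1+F(y)} .
\end{equation}
\end{lemma}

The proof first shows that the hazard rate of $\mu$ is unimodal, by the derivative criterion of Glaser \cite{Gl}. It then uses a simple case of the variation-diminishing property of the Laplace transform \cite{Ka}.

\begin{proof}
Let $\bar\mu(\lambda)=\int_\lambda^\infty\mu$, and for $c>0$ let $\psi_c=\mu-c\bar\mu$.

\smallskip
\emph{Step 1: the set $\{\psi_c>0\}$ is a bounded interval, possibly empty, and $\psi_c<0$ near infinity.} By \eqref{eq:mu}, the derivative $\psi_c'=\mu'+c\mu$ has the sign of
\[
\Pi=\lambda^{-2}\bigl((2s-1)D-\lambda D'(\lambda)+c\lambda D\bigr).
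\]
Put $t=\lambda^2$ and $\gamma=-\kappa\cos\pi s\ge0$. Then
$D=1-2t+t^2-2\gamma t^s+2\gamma t^{s+1}+\kappa^2t^{2s}$, and so
\begin{align*}
\Pi={}&(2s-1)t^{-1}+2\gamma t^{s-1}+(6-4s)-(2s+1)\kappa^2t^{2s-1}-6\gamma t^s-(5-2s)t\\
&+c\,t^{-1/2}-2c\gamma t^{s-1/2}+2c\gamma t^{s+1/2}+c\,g(t),
\end{align*}
where $g(t)=-2t^{1/2}+t^{3/2}+\kappa^2t^{2s-1/2}$. Since $1/2\le s<1$, each term before $c\,g$ is a convex function of $t$. So is $g$: from $(2s-\frac12)(2s-\frac32)\ge-\frac14$, $\kappa\le1$ and $t^{2s-1}\le1+t$ we get
\[
4t^{3/2}g''(t)\ge2+3t-t^{2s-1}>0 .
\]
Thus $\Pi$ is convex in $t$, and $\Pi\to+\infty$ as $t\to\infty$. Hence $\{\psi_c'<0\}$ is a bounded interval, possibly empty, and $\psi_c'>0$ near infinity. So $\psi_c$ rises, then falls, then rises to its limit $0$, where the first two phases may be absent. It is negative throughout the last phase, and the claim follows.

\smallskip
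\emph{Step 2: $\rho'<0$.} We have $\rho=T/S$, where
\[
T(y)=1-F(y)=\int_0^\infty e^{-\lambda y}\mu\,d\lambda,\qquad
S(y)=\frac{F(y)}y=\int_0^\infty e^{-\lambda y}\bar\mu\,d\lambda .
\]
These functions are $C^1$ on $[0,\infty)$ and smooth on $(0,\infty)$. At the origin, $T(0)=1$, $S(0)=-T'(0)=\E\lambda$ and $S'(0)=-\frac12\E\lambda^2=-\frac12$. By \eqref{eq:m1},
\[
\rho'(0)=\frac{\frac12-(\E\lambda)^2}{(\E\lambda)^2}<0 .
\]
Suppose that $\rho'$ has a first zero $y_0>0$. Then $\rho''(y_0)\ge0$. Take $c=\rho(y_0)$. The Laplace transform of $\psi_c$ is $(\rho-c)S$. It vanishes at $y_0$ together with its first derivative, and its second derivative there is nonnegative. Hence, for all real $\lambda_1,\lambda_2$,
\[
\int_0^\infty(\lambda-\lambda_1)(\lambda-\lambda_2)\,\psi_c(\lambda)\,e^{-\lambda y_0}\,d\lambda=\rho''(y_0)S(y_0)\ge0 .
\]
Let $\lambda_1,\lambda_2$ be the endpoints of $\{\psi_c>0\}$, or $\lambda_1=\lambda_2=0$ if this set is empty. By Step 1 the integrand is nonpositive, and it is negative near infinity. This contradiction shows that $\rho'<0$. Inequality \eqref{eq:doubling} is a rearrangement of $\rho(2y)<\rho(y)$.
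\end{proof}

\subsection{An upper bound for the peak}

\begin{lemma}\label{lem:peak}
Let $1/2\le s<1$, $0<\kappa\le1$ and $u\in\M_\kappa$. Then $u(0)^p<p+1$.
\end{lemma}

\begin{proof}
Put $a=u(0)$, $Y_y=1-e^{-\lambda y}$ and $\|X\|=(\E X^2)^{1/2}$. By \eqref{eq:doubling},
\[
\|Y_y\|^2=2F(y)-F(2y)<\Psi(F(y))^2,\qquad\text{where}\quad\Psi(m)=m\sqrt{\frac2{1+m}} .
\]
The function $\Psi(m)=\sqrt2\bigl((1+m)^{1/2}-(1+m)^{-1/2}\bigr)$ is concave. By \eqref{eq:X}, we have $a^{-p-1}X_u=\int Y_y\,d\nu(y)$ for a probability measure $\nu$ on $(0,\infty)$. Taking expectations gives $\int F\,d\nu=a^{-p}$. The inequalities of Minkowski and Jensen now yield
\[
a^{-p-1}\|X_u\|\le\int\|Y_y\|\,d\nu(y)<\int\Psi(F)\,d\nu\le\Psi(a^{-p}).
\]
Square both sides and use Proposition~\ref{prop:cov}:
\[
\frac2{(p+2)a^p}<\frac2{a^p(a^p+1)} .
\]
This says that $a^p<p+1$.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lem:compare}
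For every $0<s<1$ and $\kappa>0$, at most one $u\in\M_\kappa$ satisfies $u(0)^p\le p+1$.
\end{lemma}

\begin{proof}
Suppose that $u\ne v$ are two such solutions, with $a=u(0)$ and $b=v(0)$. By Proposition~\ref{prop:cov}, both $a$ and $b$ lie in the interval $J=\{t>0:\frac{p+2}2<t^p\le p+1\}$. The standard deviations of $X_u$ and $X_v$ are $\sigma(a)$ and $\sigma(b)$, where
\[
\sigma(t)=\Bigl(\frac2{p+2}t^{p+2}-t^2\Bigr)^{1/2}.
\]
Differentiating, we find
\[
\sigma\sigma'=t^{p+1}-t,\qquad \sigma^3\sigma''=\frac p{p+2}\,t^{p+2}\,(t^p-p-1).
\]
So $\sigma$ is positive and concave on $J$.

Integrate by parts in \eqref{eq:cov}. Then use $-v'>0$ and Young's inequality $u^{p+1}-(p+1)uv^p\ge-pv^{p+1}$, which is strict where $u\ne v$. This gives
\[
\E[X_uX_v]=ab^{p+1}+\int_0^\infty\bigl(u^{p+1}-(p+1)uv^p\bigr)(-v')\,dx
>ab^{p+1}-\frac p{p+2}b^{p+2}.
\]
Subtracting $\E X_u\,\E X_v=ab$ and using concavity, we obtain
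\[
\operatorname{Cov}(X_u,X_v)>\sigma(b)\bigl(\sigma(b)+(a-b)\sigma'(b)\bigr)\ge\sigma(b)\sigma(a).
\]
This contradicts the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemmas~\ref{lem:peak} and~\ref{lem:compare}, the set $\M_\kappa$ has at most one element. It contains $\G_\kappa$, which is nonempty by Theorem~\ref{thm:A}. The bounds on $Q(0)^p$ are those of Proposition~\ref{prop:cov} and Lemma~\ref{lem:peak}.
\end{proof}

\begin{remark}\label{rem:large}
The moment identities give a second peak bound, valid for all $0<s<1$ and $\kappa>0$:
\[
u(0)^p\le\frac{p+2}{8G(0)^2}\qquad\text{for every }u\in\M_\kappa .
\]
To see this, put $c=u(0)/\E\lambda$. The function $X_u-c\lambda$ has mean zero. By \eqref{eq:X}, $X_u/\lambda$ is decreasing, so $X_u-c\lambda$ changes sign once, from positive to negative. Since $X_u+c\lambda$ is increasing, $\E[(X_u-c\lambda)(X_u+c\lambda)]\le0$. Hence $\frac2{p+2}u(0)^{p+2}=\E X_u^2\le c^2$, which is the stated bound.

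By Lemma~\ref{lem:compare} and Theorem~\ref{thm:A}, $\M_\kappa$ therefore has exactly one element whenever
\[
8G(0)^2\ge\frac{p+2}{p+1} .
\]
For $\kappa\le1$ the left side exceeds $1$, by \eqref{eq:m1}. So for each $s<1/2$ and $0<\kappa\le1$, the positive solution of \eqref{eq:main} is unique up to translation and nondegenerate for all sufficiently large $p$.
\end{remark}

\end{document}
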